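\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Christoffel Words and the Shuffle Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s formula for the images of the generators
of the elliptic Hall algebra in the shuffle algebra. The Jacobi identity carries
one commutator formula to all slopes, and the result, normalization included, is
then read off from the defining relations. This uses no coproduct, wheel
condition or dimension count. A separate short argument shows that the elements
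obtained are the minimal ones.
\end{abstract}

\maketitle

\section{Introduction}

The positive half $\CE^+$ of the elliptic Hall algebra of Burban and Schiffmann
\cite{BS} has a generator $u_{k,d}$ for every $k\geq 1$ and $d\in\BZ$. The
Feigin--Odesskii shuffle algebra $\CA^+$ (see \cite{F}) consists of symmetric
rational functions. Schiffmann and Vasserot \cite{SV} showed that
$u_{1,d}\mapsto z_1^d$ defines a homomorphism $\Upsilon:\CE^+\to\CA^+$, and
Negu\c{t} found the images of all the other generators. We give a new proof of
his result \cite[Theorem 1.1]{N1}:

\begin{theorem}
\label{thm:main}
Let $k\geq 1$, $d\in\BZ$, $n=\gcd(k,d)$ and $a=k/n$. Put $q=q_1q_2$ and
$\omega(s)=\frac{(s-1)(s-q)}{(s-q_1)(s-q_2)}$. Then
\begin{equation}
\label{eqn:main}
\Upsilon(u_{k,d})=P_{k,d},
\end{equation}
where
\begin{multline}
\label{eqn:p}
P_{k,d}=\frac{(q_1-1)^k(1-q_2)^k}{(q_1^n-1)(1-q_2^n)}\ \cdot\\
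\Sym\left[
\frac{\prod_{i=1}^k z_i^{\lfloor \frac{id}k\rfloor-\lfloor \frac{(i-1)d}k\rfloor}
\ \sum_{s=0}^{n-1}q^s\prod_{i=n-s}^{n-1}\frac{z_{ai+1}}{z_{ai}}}
{\prod_{i=1}^{k-1}\left(1-\frac{qz_{i+1}}{z_i}\right)}
\prod_{1\leq i<j\leq k}\omega\left(\frac{z_i}{z_j}\right)\right].
\end{multline}
Moreover, the minimal shuffle elements of bidegree $(k,d)$, defined in
Subsection \ref{sub:minimal}, form a line spanned by $P_{k,d}$.
\end{theorem}

The proof in \cite{N1} is indirect. It bounds the dimension of the space of
minimal elements and introduces a coproduct on an extension of $\CA^+$. Two
coproduct computations show that both sides of \eqref{eqn:main} are minimal, and
the constant is found by evaluating a linear functional on each side. Bergeron,
Garsia, Leven and Xin \cite{BGLX} looked for a direct proof of the corresponding
formula for operators on symmetric functions. They reduced it to a
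symmetrization identity, which they checked by computer in a number of cases and
proved for $q=1$. Recently, D'Adderio, Interdonato, Iraci and Pagaria \cite{DIIP}
connected Negu\c{t}'s operators with those of the rational shuffle theorem by
another route, using the Dyck path algebra and its action.

Here we simply compute the commutators that define $u_{k,d}$. The exponents in
\eqref{eqn:p} form a Christoffel word. Let $U$ and $V$ be the words of two Farey
neighbors, and consider the shuffle elements indexed by concatenations of copies
of $U$ and $V$. We show that commuting them with the element indexed by $U$, or
by $V$, amounts to applying a derivation of the free algebra on two letters. For
words $U,V$ of length one, this is a case of a commutator formula of Negu\c{t}
\cite{N2}; see also \cite[Proposition 4.2.1]{BHMPS} and \cite{GN}. The Jacobi
identity then passes the statement from $(U,V)$ to $(UV,V)$ and $(U,UV)$.

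To our knowledge this last step is new, but it has precedents. Mellit \cite{Me}
builds actions of the Dyck path algebra along the Stern--Brocot tree, inductions
based on the Jacobi identity occur in \cite{BS,MS}, and \cite{BHMPS} uses the
same commutator formula to prove a reflection symmetry of Negu\c{t}'s elements.
The only result that we quote without proof is the existence of $\Upsilon$. We do
not use its injectivity or surjectivity. The paper is arranged as follows:

\begin{itemize}
\item Sections \ref{sec:shuffle} and \ref{sec:elliptic} define the two algebras
and state the commutator formula.
\item Section \ref{sec:words} extends that formula to all Farey neighbors.
\item Section \ref{sec:exp} deduces \eqref{eqn:main}.
\item Section \ref{sec:min} proves the statement about minimal elements, which
plays no part in the proof of \eqref{eqn:main}.
\item Section \ref{sec:app} is an Appendix, which proves the commutator formula
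by a telescoping sum.
\end{itemize}

\section{The Shuffle Algebra}
\label{sec:shuffle}

\subsection{}
Let $\kk=\BC(q_1,q_2)$ and $c=(q_1-1)(1-q_2)$. Let $\CV$ be the direct sum, over
$k\geq0$, of the spaces of symmetric rational functions in $z_1,\dots,z_k$ over
$\kk$. Write $\Sym$ for the sum over all permutations of the variables. The
\textbf{shuffle product}
\[
F*G=\frac1{k!\,l!}\Sym\Bigg[F(z_1,\dots,z_k)\,G(z_{k+1},\dots,z_{k+l})
\prod_{i\leq k<j}\omega\left(\frac{z_i}{z_j}\right)\Bigg]
\]
makes $\CV$ an associative unital algebra. We will use the Lie bracket
\[
\{F,G\}=c^{-1}(F*G-G*F).
\]

\subsection{}
\label{sub:minimal}
The notions in this Subsection are needed only in Section \ref{sec:min}. The
\textbf{shuffle algebra} $\CA^+\subset\CV$ consists of the functions
\begin{equation}
\label{eqn:shuf}
F=\frac{p(z_1,\dots,z_k)\prod_{i<j}(z_i-z_j)^2}
{\prod_{i\neq j}(z_i-q_1z_j)(z_i-q_2z_j)},
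\end{equation}
where $p$ is a symmetric Laurent polynomial subject to the \textbf{wheel
conditions}: it vanishes when three variables take the values
$\zeta,q_1\zeta,q\zeta$ or $\zeta,q_2\zeta,q\zeta$. Such an $F$ has bidegree
$(k,d)$ if it is homogeneous of degree $d$. It is then called \textbf{minimal} if
\begin{equation}
\label{eqn:minimal}
\lim_{\xi\to\infty}\xi^{-\frac{dl}k}F(\xi z_1,\dots,\xi z_l,z_{l+1},\dots,z_k)=0
\qquad\text{for }0<l<k.
\end{equation}

\subsection{}
Following \cite{N1} up to a scalar, for a rational function $f(z_1,\dots,z_k)$
we put
\[
\langle f\rangle=c^k\,\Sym\Bigg[\frac{f(z_1,\dots,z_k)}
{\prod_{i=1}^{k-1}\left(1-\frac{qz_{i+1}}{z_i}\right)}
\prod_{i<j}\omega\left(\frac{z_i}{z_j}\right)\Bigg]\in\CV.
\]
It is immediate from the definitions that
\begin{equation}
\label{eqn:product}
\langle f\rangle*\langle g\rangle=
\left\langle f(z_1,\dots,z_k)\,g(z_{k+1},\dots,z_{k+l})
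\left(1-\frac{qz_{k+1}}{z_k}\right)\right\rangle.
\end{equation}
A \textbf{word} is a nonempty sequence $m=(m_1,\dots,m_k)$ of integers. We write
$z^m=z_1^{m_1}\cdots z_k^{m_k}$ and $Y_m=\langle z^m\rangle$, so that
$Y_{(e)}=cz_1^e$. The following formula of Negu\c{t} is proved in the Appendix.

\begin{proposition}
\label{prop:comm}
For every word $m$ and every $e\in\BZ$,
\begin{equation}
\label{eqn:comm}
\{Y_m,Y_{(e)}\}=\sum_{i=1}^k\ \sum_{j=e}^{m_i-1}
Y_{(m_1,\dots,m_{i-1},\,j,\,m_i+e-j,\,m_{i+1},\dots,m_k)}.
\end{equation}
The inner sum is $0$ if $m_i=e$, and stands for $-\sum_{j=m_i}^{e-1}$ if $m_i<e$.
\end{proposition}

\section{The Elliptic Hall Algebra}
\label{sec:elliptic}

\subsection{}
For $v=(k,d)\in\BZ^2$ we write $|v|=k$, and we call $v$ \textbf{primitive} if
$k\geq1$ and $\gcd(k,d)=1$. Set
\[
\beta_n=(q_1^n-1)(1-q_2^n),\qquad \alpha_n=\frac{(1-q^{-n})\beta_n}n,
\]
so that $\beta_1=c$. The algebra $\CE^+$ has generators $u_v$ for $|v|\geq1$ and
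two families of relations. Generators indexed by proportional vectors commute,
which allows us to define $\theta_{nv}$ for primitive $v$ by
\begin{equation}
\label{eqn:theta}
\theta_v(t)=1+\sum_{n\geq1}\theta_{nv}t^n
=\exp\Big(\sum_{n\geq1}\alpha_nu_{nv}t^n\Big).
\end{equation}
In addition, $[u_y,u_x]=\theta_{x+y}/\alpha_1$ whenever $\det(x,y)>0$, at least
one of $x,y$ is primitive, and the triangle $0,x,x+y$ has no interior lattice
point. We will need the following case:
\begin{equation}
\label{eqn:relation}
[u_{nv-x},u_x]=\frac{\theta_{nv}}{\alpha_1}
\qquad\text{if}\quad\det(x,v)=1,\quad 0<|x|<n|v|.
\end{equation}
Here $x$ and $nv-x$ are both primitive, and the interior of the triangle lies in
the strip $0<\det(\cdot,v)<1$, which contains no lattice point. The map
$\Upsilon$ is provided by the next result, stated in the normalization of
\cite{N1}.

\begin{theorem}[{\cite[Theorem 10.1]{SV}}]
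\label{thm:sv}
The assignment $u_{1,d}\mapsto z_1^d$ extends to a homomorphism $\Upsilon$ from
$\CE^+$ onto the subalgebra of $\CV$ generated by the $z_1^d$, $d\in\BZ$.
\end{theorem}

\section{Christoffel Words}
\label{sec:words}

\subsection{}
The \textbf{Christoffel word} of $v=(k,d)$, $k\geq1$, is the word $m(v)$ with
entries
\[
m_i=\left\lfloor\frac{id}k\right\rfloor-\left\lfloor\frac{(i-1)d}k\right\rfloor,
\qquad 1\leq i\leq k.
\]
We abbreviate $Y_{m(v)}$ to $Y_v$ and denote concatenation by juxtaposition.
Clearly $m(nv)=m(v)^n$.

Call $(x,y)$ a \textbf{Farey pair} if $|x|,|y|\geq1$ and $\det(x,y)=1$. If
$|x|=|y|$, the pair is $((1,e),(1,e+1))$ for some $e$. Otherwise one of
$(x-y,y)$ and $(x,y-x)$ is again a Farey pair. So all Farey pairs arise from the
pairs $((1,e),(1,e+1))$ by the moves
\begin{equation}
\label{eqn:moves}
(x,y)\mapsto(x+y,y),\qquad (x,y)\mapsto(x,x+y).
\end{equation}
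Every primitive $v$ with $|v|\geq2$ is the sum of a Farey pair: solve
$\det(x,v)=1$, and add a multiple of $v$ to $x$ so that $0<|x|<|v|$. The next
Lemma is classical (see \cite{BLRS}).

\begin{lemma}
\label{lem:words}
Let $(x,y)$ be a Farey pair, $U=m(x)$, $V=m(y)$ and $l=|y|$. Then
\[
m(x+y)=UV\qquad\text{and}\qquad z^{UV}=z^{VU}\cdot\frac{z_{l+1}}{z_l}.
\]
\end{lemma}

\begin{proof}
Consider the parallelogram with vertices $0,x,x+y,y$. The $i$-th partial sums of
$UV$, $m(x+y)$ and $VU$ are the heights of the highest lattice points of abscissa
$i$ lying weakly below its lower boundary, its diagonal $[0,x+y]$ and its upper
boundary, respectively. The parallelogram has area $1$, so its only lattice
points are the vertices. Hence the three partial sums agree, except that for
$i=l$ the third, attained at $y$, exceeds the other two by $1$.
\end{proof}

\subsection{}
Let $L$ and $R$ be the derivations of the free algebra $\kk\langle A,B\rangle$
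given by
\[
L(A)=AB,\quad L(B)=0,\qquad\qquad R(A)=0,\quad R(B)=AB.
\]
Let $(x,y)$ be a Farey pair. Substituting $m(x)$ for $A$ and $m(y)$ for $B$ turns
a nonconstant monomial $w$ into a word $m$, and we set $Y^{x,y}(w)=Y_m$. We extend
$Y^{x,y}$ by linearity. The following is the main step of our proof.

\begin{proposition}
\label{prop:key}
For every Farey pair $(x,y)$ and every nonconstant monomial $w$,
\begin{equation}
\label{eqn:key}
\{Y_y,Y^{x,y}(w)\}=Y^{x,y}(Lw),\qquad \{Y^{x,y}(w),Y_x\}=Y^{x,y}(Rw).
\end{equation}
In particular, taking $w=A$, we have $\{Y_y,Y_x\}=Y_{x+y}$.
\end{proposition}

\begin{proof}
Suppose first that $x=(1,e)$ and $y=(1,e+1)$, so the words involved have entries
$e$ and $e+1$. By \eqref{eqn:comm}, the operator $\{\cdot,Y_{(e)}\}$ replaces one
entry $e+1$ by $(e,e+1)$ in all possible ways, and $\{Y_{(e+1)},\cdot\}$ replaces
one entry $e$ by $(e,e+1)$ in all possible ways. This is \eqref{eqn:key}.

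Now assume \eqref{eqn:key} for $(x,y)$, and write $Y=Y^{x,y}$. Then
$Y_{x+y}=Y(AB)=\{Y_y,Y_x\}$ by Lemma \ref{lem:words}, so the Jacobi identity
gives
\begin{equation}
\label{eqn:jacobi}
\{Y(w),Y_{x+y}\}=\{\{Y(w),Y_y\},Y_x\}+\{Y_y,\{Y(w),Y_x\}\}=Y(Kw),
\end{equation}
where $K=LR-RL$. This derivation satisfies
\[
K(A)=-A\cdot AB,\qquad K(B)=AB\cdot B,\qquad K(AB)=0.
\]
By Lemma \ref{lem:words}, the maps $Y^{x+y,y}$ and $Y^{x,x+y}$ are obtained from
$Y$ by substituting $(AB,B)$ and $(A,AB)$, respectively, for $(A,B)$.
\begin{itemize}
\item For $(A',B')=(AB,B)$, the derivation $L$ sends $A'\mapsto A'B'$,
$B'\mapsto0$, and $K$ sends $A'\mapsto0$, $B'\mapsto A'B'$. So the first formula
of \eqref{eqn:key} and formula \eqref{eqn:jacobi} give \eqref{eqn:key} for
$(x+y,y)$.
\item For $(A',B')=(A,AB)$, the derivation $-K$ sends $A'\mapsto A'B'$,
$B'\mapsto0$, and $R$ sends $A'\mapsto0$, $B'\mapsto A'B'$. So
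\eqref{eqn:jacobi} and the second formula of \eqref{eqn:key} give
\eqref{eqn:key} for $(x,x+y)$.
\end{itemize}
Thus \eqref{eqn:key} is preserved by both moves \eqref{eqn:moves}.
\end{proof}

\section{Computing $\Upsilon(u_{k,d})$}
\label{sec:exp}

\subsection{}
The coprime case of \eqref{eqn:main} states that
\begin{equation}
\label{eqn:coprime}
\Upsilon(u_v)=c^{-1}Y_v\qquad\text{for primitive }v.
\end{equation}
This holds by definition if $|v|=1$. Otherwise $v=x+y$ for a Farey pair, and
$u_v=[u_y,u_x]$ by \eqref{eqn:relation}. Induction on $|v|$ and Proposition
\ref{prop:key} give $\Upsilon(u_v)=c^{-1}\{Y_y,Y_x\}=c^{-1}Y_v$.

\subsection{}
For the general case, fix a primitive $v=(a,b)$. Put $H_0=1$, and for
$0\leq j<n$ put
\[
H_n=Y_{nv},\qquad
G_{j,n}=\Bigg\langle z^{m(nv)}\prod_{i=j+1}^{n-1}\frac{z_{ai+1}}{z_{ai}}\Bigg\rangle.
\]
In this notation, definition \eqref{eqn:p} reads
\begin{equation}
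\label{eqn:pg}
\beta_nP_{nv}=\sum_{j=0}^{n-1}q^{n-1-j}G_{j,n}.
\end{equation}

\begin{proposition}
\label{prop:theta}
For all $n\geq1$ we have $\Upsilon(\theta_{nv})=(1-q^{-1})\sum_{j=0}^{n-1}G_{j,n}$.
\end{proposition}

\begin{proof}
For $n=1$ this is \eqref{eqn:coprime}. Let $n\geq2$. By \eqref{eqn:relation} and
\eqref{eqn:coprime}, it suffices to find $x$ with $\det(x,v)=1$ and $0<|x|<na$
such that
\begin{equation}
\label{eqn:goal}
\{Y_{nv-x},Y_x\}=\sum_{j=0}^{n-1}G_{j,n}.
\end{equation}

If $a=1$, take $x=(1,b-1)$, so that $m(nv-x)=(b,\dots,b,b+1)$. In
\eqref{eqn:comm}, either one entry $b$ is replaced by $(b-1,b)$, or the last entry
is replaced by $(b-1,b+1)$ or by $(b,b)$. The resulting monomials are
$(z_1\cdots z_n)^bz_n/z_{j+1}$ for $0\leq j<n$, which proves \eqref{eqn:goal}.

If $a\geq2$, write $v=x+y$ for a Farey pair, and let $U=m(x)$, $V=m(y)$. Since
$(v,iv+y)$ is a Farey pair for all $i\geq0$, Lemma \ref{lem:words} gives
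$m(nv-x)=(UV)^{n-1}V$. By Proposition \ref{prop:key},
\[
\{Y_{nv-x},Y_x\}=Y^{x,y}\Big(R\big((AB)^{n-1}B\big)\Big)
=\sum_{j=0}^{n-1}Y_{(UV)^jU(UV)^{n-1-j}V}.
\]
The $j$-th word is obtained from $m(nv)=(UV)^jU(VU)^{n-1-j}V$ by changing each
of the $n-1-j$ blocks $VU$ into $UV$. In these blocks, $V$ ends at the positions
$ai$ with $j<i<n$. By Lemma \ref{lem:words}, the changes multiply $z^{m(nv)}$ by
the corresponding ratios $z_{ai+1}/z_{ai}$. So the $j$-th term is $G_{j,n}$.
\end{proof}

\subsection{}
It remains to pass from $\theta_{nv}$ to $u_{nv}$. The computation is the usual
one with hook-shaped ribbon Schur functions, whose relevance here is noted in
\cite[Section 6]{N1} and credited there to Okounkov.

\begin{proof}[Proof of formula \eqref{eqn:main}]
Fix $0\leq j<n$ and let $f_r=\prod_{i=j+1}^{r-1}(qz_{ai+1}/z_{ai})$, so that
$f_{j+1}=1$. By \eqref{eqn:product}, the element $q^{r-1-j}G_{j,r}*H_{n-r}$
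equals $\langle z^{m(nv)}(f_r-f_{r+1})\rangle$ for $j<r<n$, and
$\langle z^{m(nv)}f_n\rangle$ for $r=n$. Therefore
\begin{equation}
\label{eqn:hook}
\sum_{r=j+1}^nq^{r-1-j}\,G_{j,r}*H_{n-r}=H_n.
\end{equation}
Let $H(t)=\sum_{n\geq0}H_nt^n$. Summing \eqref{eqn:hook} over $j$ and using
\eqref{eqn:pg}, we get
\begin{equation}
\label{eqn:newton}
\sum_{n\geq1}\beta_nP_{nv}t^n=tH'(t)*H(t)^{-1}.
\end{equation}
Summing \eqref{eqn:hook} over $j$ with weights $(1-q^{-1})q^{j+1}$ and using
Proposition \ref{prop:theta}, we get
$\sum_{r=1}^nq^r\,\Upsilon(\theta_{rv})*H_{n-r}=(q^n-1)H_n$. In other words,
\begin{equation}
\label{eqn:qdiff}
\Upsilon(\theta_v(qt))*H(t)=H(qt).
\end{equation}
As $q^n\neq1$, this equation and $H_0=1$ determine $H(t)$ recursively. On the
other hand, the series $h(t)=\exp\big(\sum_{n\geq1}\beta_nu_{nv}t^n/n\big)$
satisfies $\theta_v(qt)h(t)=h(qt)$ by \eqref{eqn:theta}. Hence
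$H(t)=\Upsilon(h(t))$. Since $th'(t)h(t)^{-1}=\sum_{n\geq1}\beta_nu_{nv}t^n$,
formula \eqref{eqn:newton} gives $P_{nv}=\Upsilon(u_{nv})$.
\end{proof}

\section{Minimality}
\label{sec:min}

\subsection{}
The two Propositions below complete the proof of Theorem \ref{thm:main}. They
are shortened forms of arguments in \cite{N1}. The first needs leading terms only
for the elements $H_n$. The second uses the specialization method of \cite{F},
with a single geometric progression in place of a filtration by partitions.

\begin{proposition}
\label{prop:min}
The function $P_{k,d}$ is a nonzero minimal element of $\CA^+$.
\end{proposition}

\begin{proof}
By \eqref{eqn:main} and Theorem \ref{thm:sv}, $P_{k,d}$ is a linear combination of
products $z_1^{m_1}*\dots*z_1^{m_k}$. Such a product has the form
\eqref{eqn:shuf} with
\[
p=\Sym\Bigg[z^m\prod_{i<j}\frac{(z_i-qz_j)(z_j-q_1z_i)(z_j-q_2z_i)}{z_i-z_j}\Bigg].
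\]
This is an antisymmetric Laurent polynomial divided by the Vandermonde
determinant, hence a Laurent polynomial. A term of $\Sym$ vanishes if $\zeta$
precedes $q_1\zeta$, or $q_1\zeta$ precedes $q\zeta$, or $q\zeta$ precedes
$\zeta$, and one of these happens in every ordering. The same holds for $q_2$.
So $P_{k,d}\in\CA^+$.

Next, multiply \eqref{eqn:p} by $\prod_{i<k}(z_i-q_1z_{i+1})$ and set
$z_i=q_1^{-i}$. A term of $\Sym$ survives only if $z_i$ precedes $z_{i+1}$ for
all $i$. The one surviving term is a nonzero multiple of
$1+q_2+\dots+q_2^{n-1}$, so $P_{k,d}\neq0$.

To prove \eqref{eqn:minimal}, write $(k,d)=nv$ with $v=(a,b)$ primitive, and let
$\mu=b/a$. For $F\in\CV$ in any number $r$ of variables, put
\[
\delta F=\sum_{l=0}^r\ \lim_{\xi\to\infty}\xi^{-\mu l}
F(\xi z_1,\dots,\xi z_l;z_{l+1},\dots,z_r)
\]
if all the limits exist. We regard the $l$-th term as a function of two groups of
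variables, of sizes $l$ and $r-l$. Such functions form an algebra containing
$\CV\otimes\CV$, in which each group is shuffled separately. Since
$\omega(0)=\omega(\infty)=1$, if $\delta F$ and $\delta G$ exist then
$\delta(F*G)=\delta F*\delta G$.

Consider a term of the symmetrization defining $H_n$, and let $I$ be the set of
positions occupied by the $l$ scaled variables. Taking the monomial and the
denominators $1-qz_{i+1}/z_i$ together, a maximal interval $\{r+1,\dots,s\}$ of
$I$ contributes to the exponent of $\xi$ the amount
\[
\lfloor\mu s\rfloor-\lfloor\mu r\rfloor-1<\mu(s-r)\quad\text{if }r>0,
\qquad\qquad\lfloor\mu s\rfloor\leq\mu s\quad\text{if }r=0.
\]
So the limit of this term is $0$ unless $I=\{1,\dots,aj\}$ for some
$0\leq j\leq n$, and the terms with this $I$ add up to $H_j\otimes H_{n-j}$ in
the limit. Thus $\delta H(t)=H(t)\otimes H(t)$. Now \eqref{eqn:newton} and the
Leibniz rule give $\delta P_{nv}=P_{nv}\otimes1+1\otimes P_{nv}$, which implies
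\eqref{eqn:minimal}.
\end{proof}

\begin{proposition}
\label{prop:unique}
The space of minimal elements of bidegree $(k,d)$ has dimension at most $1$.
\end{proposition}

\begin{proof}
Let $F\neq0$ be minimal, written as in \eqref{eqn:shuf}. It suffices to show that
$p(q,q^2,\dots,q^k)\neq0$, since this expression is linear in $F$. Let $l\geq1$ be
the largest integer such that
\[
g(\zeta)=p(q\zeta,q^2\zeta,\dots,q^l\zeta,z_{l+1},\dots,z_k)\neq0,
\]
and suppose that $l<k$. For each $j>l$, the Laurent polynomial $g$ vanishes at
$z_j=\zeta$ and $z_j=q^{l+1}\zeta$, by the choice of $l$. It also vanishes at
$z_j=q_1q^i\zeta$ and $z_j=q_2q^i\zeta$ for $1\leq i<l$, by the wheel conditions.
So $g$ has at least $2l(k-l)$ distinct nonzero roots in
$\kk(z_{l+1},\dots,z_k)$, and its extreme exponents differ by at least $2l(k-l)$.

Now scale $z_1,\dots,z_l$ by $\xi$. By \eqref{eqn:minimal}, $F=o(\xi^{dl/k})$ as
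$\xi\to\infty$. The same is true as $\xi\to0$, by homogeneity and
\eqref{eqn:minimal} for $k-l$. The ratio $p/F$ has order $l(l-1)+2l(k-l)$ in
$\xi$ at infinity, and order $l(l-1)$ at zero. Hence the exponents of $\xi$ in
$p$ lie in an open interval of length $2l(k-l)$. The exponents of $\zeta$ in $g$
are among them, which is a contradiction. So $l=k$, and
$p(q,\dots,q^k)\neq0$ by homogeneity.
\end{proof}

\section{Appendix}
\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
Call the $k+1$ variables $z_1,\dots,z_k,\zeta$. For $0\leq i\leq k$, put
\[
\Phi=\frac{z^m\zeta^e\prod_{r<j}\omega(z_r/z_j)}{\prod_{j=1}^{k-1}(1-qz_{j+1}/z_j)},
\qquad
\Omega_i=\prod_{j\leq i}\omega\left(\frac{z_j}\zeta\right)
\prod_{j>i}\omega\left(\frac\zeta{z_j}\right).
\]
The left-hand side of \eqref{eqn:comm} is $c^k\Sym[\Phi\cdot(\Omega_k-\Omega_0)]$.
On the right-hand side, the inner sum involves two consecutive variables $s,s'$,
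and it is geometric:
\[
\sum_{j=e}^{m_i-1}s^j(s')^{m_i+e-j}
=\frac{s'}{s-s'}\,s^{m_i}(s')^e+\frac{s'}{s'-s}\,s^e(s')^{m_i}.
\]
Under $\Sym$ we may rename the variables in each term separately. Take
$(s,s')=(z_i,\zeta)$ in the first term and $(s,s')=(\zeta,z_i)$ in the second,
and call the other variables $z_1,\dots,z_{i-1},z_{i+1},\dots,z_k$ in order.
Collecting the terms in which $\zeta$ stands between $z_i$ and $z_{i+1}$, we find
that the right-hand side of \eqref{eqn:comm} is
$c^{k+1}\Sym[\Phi\sum_{i=0}^k\Omega_i\gamma_i]$, where
\[
\gamma_i=\left(\frac\zeta{z_i-\zeta}+\frac{z_{i+1}}{z_{i+1}-\zeta}\right)
\frac{1-qz_{i+1}/z_i}{(1-q\zeta/z_i)(1-qz_{i+1}/\zeta)}
\]
with the convention $z_0=\infty$, $z_{k+1}=0$. By partial fractions,
\[
\gamma_i=\frac{z_i\zeta}{(z_i-\zeta)(z_i-q\zeta)}
-\frac{\zeta z_{i+1}}{(\zeta-z_{i+1})(\zeta-qz_{i+1})}.
\]
Since $\omega(s)^{-1}=1-\frac{cs}{(s-1)(s-q)}$, this says that
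\[
c\,\gamma_i=\omega(\zeta/z_{i+1})^{-1}-\omega(z_i/\zeta)^{-1}.
\]
Finally, $\Omega_i/\omega(\zeta/z_{i+1})=\Omega_{i+1}/\omega(z_{i+1}/\zeta)$ for
$0\leq i<k$, and $\omega(\infty)=1$. So $c\sum_{i=0}^k\Omega_i\gamma_i$
telescopes to $\Omega_k-\Omega_0$, and the two sides of \eqref{eqn:comm} agree.
\end{proof}

\end{document}
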